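\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\coldet}{col-det}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\CB}{CB}
\newcommand{\T}{\mathrm{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{Which matrices satisfy a Capelli identity?\\[3mm]
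\large Exact hypotheses and classification\\
for the noncommutative Cauchy--Binet formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find necessary and sufficient commutation conditions, over any ring, for
the noncommutative Cauchy--Binet formula of Caracciolo, Sokal and Sportiello.
We solve these conditions when the commutators are scalars and the correction
is nondegenerate: the first matrix must be a stack of Hankel and Sylvester
blocks. For nonsingular square matrices we show that there are exactly five
types of basis-independent Capelli identity with nonzero diagonal correction.
Allowing an operator-valued correction, we also prove a Cauchy--Binet formula
with no hypothesis on the second matrix.
\end{abstract}

\noindent{\bf Key Words:} Column-determinant, Cauchy--Binet theorem, Capelli
identity, Turnbull identity, Manin matrix, Weyl algebra, Hankel matrix,
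uniform vector bundle.

\section{Introduction}

Let $R$ be a ring with identity. The \emph{column-determinant} of an
$r\times r$ matrix $M$ over $R$ is
\[
 \coldet M=\sum_{\sigma\in\mathcal S_r}\sgn(\sigma)\,
 M_{\sigma(1)1}\cdots M_{\sigma(r)r}.
\]
Let $A$ and $B$ be $m\times n$ matrices over $R$. For a set
$I=\{i_1<\dots<i_r\}\subseteq[n]$ and an arbitrary sequence
$J=(j_1,\dots,j_r)\in[n]^r$, put
\[
 \CB_{IJ}(A,B)=\sum_{L\subseteq[m],\ |L|=r}
 (\coldet\,(A^\T)_{IL})(\coldet B_{LJ}).
\]
When $R$ is commutative this equals $\det\,(A^\T B)_{IJ}$, by the
Cauchy--Binet formula.

Call $A$ \emph{column-pseudo-commutative} if
$[a_{ki},a_{li'}]=[a_{ki'},a_{li}]$ and $[a_{ki},a_{ki'}]=0$ for all indices;
in other terminology, $A^\T$ is a Manin matrix. Caracciolo, Sokal and
Sportiello \cite[Proposition~1.2]{CSS} proved that if $A$ has this property and
\begin{equation}\label{css}
 [b_{lj},a_{ki}]=\delta_{kl}\,h_{ij}
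\end{equation}
for some $n\times n$ matrix $H=(h_{ij})$ over $R$, then
\begin{equation}\label{main}
 \CB_{IJ}(A,B)=\coldet[(A^\T B)_{IJ}+Q_{\rm col}],\qquad
 (Q_{\rm col})_{\alpha\beta}=(r-\beta)\,h_{i_\alpha j_\beta}.
\end{equation}
(They take $J$ increasing, but their hypothesis survives any permutation or
repetition of the columns of $B$ and $H$.) The identity of Capelli
\cite{Capelli} is a special case. That of Turnbull \cite{Turnbull} has the
form \eqref{main} although it violates \eqref{css}. Our aim is to determine
exactly when such an identity holds, and what replaces it otherwise.

\begin{definition}\label{def}
We call $(A,B,H)$ a \emph{Capelli triple} if $A$ is
column-pseudo-commutative and, for all values of the indices,
\begin{gather}
 \sum_l a_{li}\,[b_{lj},a_{ki'}]+h_{ij}\,a_{ki'}
 \quad\text{is symmetric under } i\leftrightarrow i', \tag{C1}\label{C1}\\
 \sum_{\sigma\in\mathcal S_3}\sgn(\sigma)\,
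 [a_{k i_{\sigma(1)}},h_{i_{\sigma(2)}j}]\,a_{l i_{\sigma(3)}}=0.
 \tag{C2}\label{C2}
\end{gather}
\end{definition}

Let $T=(\tau_{kj})$ be an $m\times n$ matrix of central indeterminates. A
hypothesis in which $B$ enters only through commutators cannot distinguish $B$
from $B+T$. Our first result therefore identifies the weakest possible
hypothesis of this kind.

\begin{proposition}[noncommutative Cauchy--Binet, exact form]\label{exact}
For arbitrary matrices $A,B,H$ over $R$, the following are equivalent:
\begin{itemize}
\item[(a)] $(A,B,H)$ is a Capelli triple.
\item[(b)] Identity \eqref{main} holds with $B+T$ in place of $B$, for all
$r,I,J$.
\item[(c)] The same is true for $r=2$ and $r=3$.
\end{itemize}
\end{proposition}

The closest earlier result is that of Chervov, Falqui and Rubtsov
\cite[Theorem~6]{CFR}. In effect they prove \eqref{main} from
column-pseudo-commutativity, \eqref{C1} and
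\begin{equation}\label{cfr}
 [a_{ki},h_{i'j}]=[a_{ki'},h_{ij}],
\end{equation}
which implies \eqref{C2}. The hypotheses of \cite{CSS} imply \eqref{cfr} by
\cite[Lemma~3.4]{CSS}, and hence \eqref{C1}. The implication
(a)$\Rightarrow$(b) is a small sharpening of this work; the main point of
Proposition~\ref{exact} is the converse.

These conditions do not yet say which matrices occur. Let $K$ be a field of
characteristic $0$. We write $\mu\in\mathbb N^n$ for a multi-index and
$\epsilon_i$ for the unit vectors, and introduce two families of matrices with
$n$ columns, each with a partner $B$ in a Weyl algebra.
\begin{itemize}
\item The \emph{Hankel block} $\mathsf H_d$ ($d\ge1$) has rows indexed by
$|\mu|=d-1$:
\[
 a_{\mu i}=x_{\mu+\epsilon_i},\qquad
 b_{\mu j}=(\mu_j+1)\,\partial/\partial x_{\mu+\epsilon_j}.
\]
\item The \emph{Sylvester block} $\mathsf S_d$ ($d\ge0$) has rows indexed by
$|\mu|=d$:
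\[
 a_{\mu i}=y_{\mu-\epsilon_i},\qquad
 b_{\mu j}=-\mu_j\,\partial/\partial y_{\mu-\epsilon_j},
\]
where an entry is zero if its subscript has a negative component.
\end{itemize}
A \emph{stack} is obtained by placing such blocks one above another, with
separate variables for each block. The following is our main result.

\begin{theorem}[classification of Capelli triples]\label{class}
Let $R$ be a $K$-algebra and $n\ge2$. Let $(A,B,H)$ be a Capelli triple with
all $[b_{lj},a_{ki}]\in K$ and with $H\in GL_n(K)$. Then there is
$P\in GL_m(K)$ such that $PA$ is a stack of Hankel and Sylvester blocks whose
variables are linearly independent elements of $R$. Conversely, every stack
forms a Capelli triple with the stack of its partners and $H=\one$.
\end{theorem}

Proposition~\ref{structure} below also determines all the possible
commutators $[b,a]$, and it covers every $H$ of rank at least $2$.

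Stacks of copies of $\mathsf H_1$ give Capelli's identity, and $\mathsf H_2$
gives Turnbull's. The block $\mathsf S_1$ gives Boole's formula
$y^r\partial^r=\prod_{k=0}^{r-1}(y\partial-k)$. For general $d$, the matrix
$A^\T B$ of $\mathsf H_d$ is the action of $\mathfrak{gl}(n)$ on symmetric
tensors of degree $d$. We have not seen the identities for the higher blocks
in the literature, although once written down they can be checked against
\cite[Theorem~6]{CFR}. They need more rows than columns:

\begin{corollary}\label{small}
In Theorem~\ref{class}, suppose that $H=\one$, that $m\le n$, and that the
rows of $A$ are linearly independent over $K$. Then, after replacing $(A,B)$
by some $(PA,P^{-\T}B)$, one of the following holds:
\begin{itemize}
\item[(i)] $[b_{lj},a_{ki}]=\delta_{kl}\delta_{ij}$;
\item[(ii)] $m=n$, $A$ is symmetric, and
$[b_{lj},a_{ki}]=\delta_{kl}\delta_{ij}+\delta_{kj}\delta_{il}$;
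\item[(iii)] $m=n$, $A=y\one$, and $[b_{lj},y]=-\delta_{lj}$.
\end{itemize}
\end{corollary}

In particular, under these assumptions \eqref{css} is necessary when $m<n$.

Call $(A,B)$ a \emph{linear pair} if the entries of $A$ are linear forms in
variables $x_1,\dots,x_N$ and those of $B$ are linear forms in
$\partial/\partial x_1,\dots,\partial/\partial x_N$. For linear pairs the
device of adding $T$ is unnecessary. If the rows of $B$ are linearly
independent and $H$ has entries in $K$, then \eqref{main} for $r=2$ already
forces a Capelli triple (Lemma~\ref{two}).

More solutions appear if one asks only for an identity between full
determinants. The antisymmetric identity of Howe and Umeda \cite{HU} and
Kostant and Sahi \cite{KS} is an example. Section~5 of \cite{CSS} asks when
$(\det A)(\det B)=\coldet(A^\T B+Q)$ for some diagonal $Q$, and answers by
computer for $n\le5$ and a two-parameter family of commutators. The two
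identities conjectured there were proved by Jing, Liu and Zhang \cite{JLZ}.
We give the complete list for all $n$ and all nonsingular linear pairs,
provided the identity holds in every basis.

\begin{theorem}[Capelli identities for square matrices]\label{square}
Let $(A,B)$ be a linear pair of $n\times n$ matrices over $\C$, with $n\ge2$,
$\det A\ne0$ and $\det B\ne0$. There exists a nonzero complex matrix
$Q=\diag(q_1,\dots,q_n)$ such that
\begin{equation}\label{top}
 (\det A)(\det B)=\coldet(g^{-1}A^\T Bg+Q)\qquad\text{for all }g\in GL_n(\C)
\end{equation}
if and only if, for some $P\in GL_n(\C)$ and $c\ne0$, the pair
$(PA,cP^{-\T}B)$ satisfies (i), (ii) or (iii) above, or one of the following:
\begin{itemize}
\item[(iv)] $B=\eta\one$ and $[\eta,a_{ki}]=\delta_{ki}$;
\item[(v)] $n$ is even, $B$ is antisymmetric, and
$[b_{lj},a_{ki}]=\delta_{kl}\delta_{ij}-\delta_{kj}\delta_{il}$.
\end{itemize}
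For these normal forms one can take $q_\beta=n-\beta$ in (i)--(iii),
$q_\beta=1-\beta$ in (iv), and $q_\beta=n-1-\beta$ in (v).
\end{theorem}

Without some requirement of basis-independence, block-diagonal sums of
solutions would be solutions too. The requirement is automatic for identities
that follow from the relations considered in \cite[Section~5]{CSS}, since
those relations are preserved by
\begin{equation}\label{basis}
 (A,B)\mapsto(g^{-1}Ag^{-\T},\,g^\T Bg),
\end{equation}
which sends $A^\T B$ to $g^{-1}A^\T Bg$. The isolated solution found there
for $n=2$, with $A$ antisymmetric, is type (iii) in disguise.

These theorems show that a general formula needs a different kind of
correction. For a differential operator $\Phi$ in auxiliary central variables
$z$, with coefficients in $R[[z]]$, let $\langle\Phi\rangle$ be the constant
term of $\Phi\cdot1$.

\begin{proposition}[noncommutative Cauchy--Binet, arbitrary commutators]
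\label{general}
Let $A$ be column-pseudo-commutative.
\begin{itemize}
\item[(a)] Let $B$ be arbitrary. Put $\widehat a_{ki}=a_{ki}+z_{ki}$ and
\[
 \widehat b_{lj}=\sum_{p\ge0}\ \sum_{k_1<\dots<k_p}\ \sum_{i_1,\dots,i_p}
 [a_{k_1i_1},[\,\cdots[a_{k_pi_p},b_{lj}]\cdots]]\,
 \frac{\partial^p}{\partial z_{k_1i_1}\cdots\partial z_{k_pi_p}}.
\]
Then $\CB_{IJ}(A,B)=\langle\coldet\,(\widehat A^\T\widehat B)_{IJ}\rangle$.
\item[(b)] Suppose that $[b_{lj},a_{ki}]=\sum_\nu g^\nu_{lk}h^\nu_{ij}$, a
finite sum in which the matrices $G^\nu$ have central entries and each $H^\nu$
satisfies \eqref{cfr}. Then
\[
 \CB_{IJ}(A,B)=\Bigl\langle\coldet\Bigl[
 A^\T\Bigl(\one-\sum_\nu z_\nu G^\nu\Bigr)^{-1}B
 +\sum_\nu H^\nu\frac{\partial}{\partial z_\nu}\Bigr]_{IJ}\Bigr\rangle .
\]
\end{itemize}
\end{proposition}

Part (b) with a single value of $\nu$ is the oscillator formula of Caracciolo
and Sportiello \cite[Proposition~1.2(a)]{CS}, on which it is modelled. Taking
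the $G^\nu$ to be matrix units, we see that (b) applies whenever the
commutators $[b,a]$ commute with the entries of $A$. Part (a) is an elementary
normal-ordering formula. It covers in particular the commutators
$g_{lk}h_{ij}$ with noncommuting factors that are mentioned in \cite{CSS};
in \cite{CS} the $g_{lk}$ are central.

Other authors have extended the Capelli identity in directions that we do not
pursue: to immanants \cite{JLZ}, to real forms with tridiagonal corrections
\cite{Chervov}, and to matrices with zero entries \cite{Wachi}.

The paper is organized as follows. Section~\ref{sec2} translates the problem
into Grassmann algebra. Section~\ref{sec3} proves Propositions~\ref{exact}
and~\ref{general}. Section~\ref{sec4} proves Theorem~\ref{class} and
Corollary~\ref{small}, and Section~\ref{sec5} proves Theorem~\ref{square}.
Section~\ref{sec6} records what remains open.

\section{Column-determinants and Grassmann variables}\label{sec2}

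The method of this section is standard; see \cite{Umeda,CFR}. Let
$\psi_1,\dots,\psi_n$ be Grassmann variables commuting with $R$, and write
$\psi_I=\psi_{i_1}\cdots\psi_{i_r}$. For any $n\times r$ matrix $M$,
\begin{equation}\label{grass}
 \Bigl(\sum_i\psi_iM_{i1}\Bigr)\cdots\Bigl(\sum_i\psi_iM_{ir}\Bigr)
 =\sum_{|I|=r}\psi_I\,\coldet M_{I,[r]}.
\end{equation}
Define
\[
 \xi_k=\sum_i\psi_ia_{ki},\qquad \theta_j=\sum_i\psi_ih_{ij},\qquad
 \omega_j=\sum_l\xi_lb_{lj},\qquad D_jf=\sum_l\xi_l\,[b_{lj},f].
\]
Since
\[
 \xi_k\xi_l+\xi_l\xi_k=\sum_{i,i'}\psi_i\psi_{i'}[a_{ki},a_{li'}],\qquad
 \xi_k^2=\sum_{i<i'}\psi_i\psi_{i'}[a_{ki},a_{ki'}],
\]
the matrix $A$ is column-pseudo-commutative if and only if the $\xi_k$
anticommute and have square zero \cite[Proposition~2.8]{CSS}. In the same way,
\eqref{cfr} says that $\theta_j$ anticommutes with $\xi_k$, while \eqref{C1}
and \eqref{C2} say respectively that
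\begin{equation}\label{CG}
 D_j\xi_k+\theta_j\xi_k=0,\qquad (\xi_k\theta_j+\theta_j\xi_k)\,\xi_l=0.
\end{equation}
Put $\Lambda_J=\sum_I\psi_I\CB_{IJ}(A,B)$, with $\Lambda_\emptyset=1$. By
\eqref{grass}, identity \eqref{main} for all $I$ is the statement
\begin{equation}\label{mainG}
 \Lambda_J=(\omega_{j_1}+(r-1)\theta_{j_1})\cdots
 (\omega_{j_{r-1}}+\theta_{j_{r-1}})\,\omega_{j_r}.
\end{equation}
For $\bk\in[m]^p$ and $J\in[n]^p$, abbreviate
$\xi_\bk=\xi_{k_1}\cdots\xi_{k_p}$ and
$b_{\bk J}=b_{k_1j_1}\cdots b_{k_pj_p}$.

\begin{lemma}\label{defect}
Let $A$ be column-pseudo-commutative and $J\in[n]^p$. Then
$\Lambda_J=\sum_\bk\xi_\bk b_{\bk J}$, and
\begin{equation}\label{def1}
 (\omega_j+p\theta_j)\Lambda_J-\Lambda_{(j,J)}
 =\sum_\bk\,(D_j\xi_\bk+p\,\theta_j\xi_\bk)\,b_{\bk J}.
\end{equation}
Moreover, $D_j(\xi_kf)=(D_j\xi_k)f-\xi_kD_jf$.
\end{lemma}

\begin{proof}
By \eqref{grass}, $\Lambda_J=\sum_L\xi_L\coldet B_{LJ}$, where $\xi_L$ is the
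increasing product. Expanding $\coldet B_{LJ}$ and using the Grassmann
relations among the $\xi_k$ gives the first formula. For \eqref{def1}, write
$\xi_lb_{lj}\xi_\bk=\xi_l\xi_\bk b_{lj}+\xi_l[b_{lj},\xi_\bk]$ and sum. The
last formula follows from the Leibniz rule for $[b_{lj},\cdot\,]$ and
$\xi_l\xi_k=-\xi_k\xi_l$.
\end{proof}

\section{Proof of the Cauchy--Binet-type identities}\label{sec3}

\begin{proof}[Proof of Proposition~\ref{exact}]
(a)$\Rightarrow$(b). Condition (a) is unchanged by $B\mapsto B+T$, so it
suffices to treat $B$. We claim that $D_j\xi_\bk=-p\,\theta_j\xi_\bk$ for
$\bk\in[m]^p$. For $p=1$ this is \eqref{CG}. For $p\ge2$, write
$\xi_\bk=\xi_kf$. By induction,
\[
 D_j(\xi_kf)=-\theta_j\xi_kf+(p-1)\,\xi_k\theta_jf.
\]
Since $f$ begins with some $\xi_l$, the second relation in \eqref{CG} gives
$\xi_k\theta_jf=-\theta_j\xi_kf$, which proves the claim. Thus \eqref{def1}
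vanishes, and \eqref{mainG} follows by induction on $r$.

(b)$\Rightarrow$(c) is trivial.

(c)$\Rightarrow$(a). We may assume $n\ge2$, as (a) is vacuous for $n=1$. Take
$J=(j,j')$ with $j\ne j'$, and compare the coefficients of
$\tau_{kj}\tau_{lj'}$ in \eqref{mainG} for $B+T$. On the right we get
$\xi_k\xi_l$. On the left we get $\xi_k\xi_l$, $0$ or $-\xi_l\xi_k$ according
as $k<l$, $k=l$ or $k>l$. Hence $A$ is column-pseudo-commutative, and
Lemma~\ref{defect} applies.

By (c), the right-hand side of \eqref{def1} for $B+T$ vanishes for $p=1$ and,
if $n\ge3$, for $p=2$. Choose $J$ with distinct entries and extract the
coefficient of $\tau_{k_1j_1}\cdots\tau_{k_pj_p}$. For $p=1$ we obtain
\eqref{C1}. For $p=2$ we then obtain
\[
 0=D_j(\xi_k\xi_l)+2\theta_j\xi_k\xi_l=(\xi_k\theta_j+\theta_j\xi_k)\,\xi_l,
\]
which is \eqref{C2}. If $n=2$, then \eqref{C2} is vacuous.
\end{proof}

\begin{example}
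The case $r=3$ cannot be omitted from (c). In the ring of differential
operators with rational coefficients, take $m=n=3$, $A=x\one$,
$B=\partial^2\one$ and $H=h\one$ with $h=-2x\partial x^{-1}$. Then \eqref{C1}
holds, because $x[\partial^2,x]+hx=0$, so the identity is true for $r=2$. But
$[x,h]=2$, so \eqref{C2} fails.
\end{example}

\begin{proof}[Proof of Proposition~\ref{general}]
(a) In any ring, repeated use of $xy=[x,y]+yx$ gives
\[
 x_1\cdots x_p\,b=\sum_{\{s_1<\dots<s_q\}\subseteq[p]}
 [x_{s_1},[\,\cdots[x_{s_q},b]\cdots]]\prod_{s\notin\{s_1,\dots,s_q\}}x_s,
\]
the last product being taken in increasing order. Apply this with
$x_s=\widehat a_{k_si_s}$, where $k_1<\dots<k_p$. The $z_{ki}$ do not affect
commutators, and $\partial/\partial z_{k_si_s}$ deletes the factor $x_s$. So
for every $f\in R$ the operator $\widehat b_{lj}$ sends $x_1\cdots x_pf$ to
$x_1\cdots x_p\,b_{lj}f$.

The matrix $\widehat A$ is column-pseudo-commutative, so each product
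$\widehat\xi_\bk$ is zero or, up to sign, an increasing product. Hence
$\widehat b_{lj}$ sends $\widehat\xi_\bk f$ to $\widehat\xi_\bk b_{lj}f$. Let
$\widehat\Lambda_J=\sum_\bk\widehat\xi_\bk b_{\bk J}$. We have shown that the
operator $\sum_l\widehat\xi_l\widehat b_{lj}$ sends $\widehat\Lambda_J$ to
$\widehat\Lambda_{(j,J)}$. Apply $r$ such operators to $1$, set $z=0$, and
use \eqref{grass}.

(b) Let $V=(\one-\sum_\nu z_\nu G^\nu)^{-1}$ and
$\widetilde\xi_k=\sum_l\xi_lV_{lk}$. The entries of $V$ are central, so the
$\widetilde\xi_k$ satisfy the Grassmann relations and anticommute with
$\theta_j^\nu=\sum_i\psi_ih^\nu_{ij}$. From
$\partial V/\partial z_\nu=VG^\nu V$ and the hypothesis we get
\[
 \frac{\partial\widetilde\xi_k}{\partial z_\nu}
 =\sum_l\widetilde\xi_l\,(G^\nu V)_{lk},\qquad
 [b_{lj},\widetilde\xi_k]=\sum_\nu\theta_j^\nu\,(G^\nu V)_{lk}.
\]
Therefore the operator
$\Omega_j=\sum_l\widetilde\xi_lb_{lj}
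+\sum_\nu\theta^\nu_j\,\partial/\partial z_\nu$ satisfies
\[
 \Omega_j\widetilde\xi_k+\widetilde\xi_k\Omega_j
 =\sum_{\nu,l}(\widetilde\xi_l\theta_j^\nu+\theta^\nu_j\widetilde\xi_l)
 (G^\nu V)_{lk}=0.
\]
For $f\in R$ and $\bk\in[m]^p$ it follows that
$\Omega_j(\widetilde\xi_\bk f)
=(-1)^p\widetilde\xi_\bk\sum_l\widetilde\xi_lb_{lj}f
=\sum_l\widetilde\xi_l\widetilde\xi_\bk b_{lj}f$.
We conclude as in (a).
\end{proof}

\section{Classification of Capelli triples}\label{sec4}

In this section $A$ is column-pseudo-commutative, and the commutators $[b,a]$
and the entries of $H$ lie in $K$. Condition \eqref{C2} is then automatic.
Let $U=K^m$, with basis $u_1,\dots,u_m$, and let $W$ be the span of the
entries of $A$. Define linear maps
\[
 X_i\colon U\to W,\quad X_iu_k=a_{ki};\qquad
 Y_j\colon W\to U,\quad Y_jw=\sum_l[b_{lj},w]\,u_l.
\]
Condition \eqref{C1} becomes
\begin{equation}\label{triple}
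 X_iY_jX_{i'}+h_{ij}X_{i'}=X_{i'}Y_jX_i+h_{i'j}X_i.
\end{equation}
The substitution $(A,B)\mapsto(PA,P^{-\T}B)$ is a change of basis in $U$. For
$P_1,P_2\in GL_n(K)$, the substitution
$(A,B,H)\mapsto(AP_1,BP_2,P_1^\T HP_2)$ preserves Capelli triples. So we may
assume that $H=\diag(1,\dots,1,0,\dots,0)$, of rank $\rho$ say. If $H$ is
invertible we can take $P_1=\one$.

We first show that every solution of \eqref{triple} is a slice of a larger
object. By a \emph{module with connection} we mean a $\mathbb Z$-graded
$K[t_1,\dots,t_n]$-module $M$, with $\deg t_i=1$ and finite-dimensional
components $M_d$, together with linear maps $\nabla_1,\dots,\nabla_n$ of
degree $-1$ such that $[\nabla_j,t_i]=h_{ij}$. The $\nabla_j$ need not commute
with one another.

\begin{lemma}[Extension Lemma]\label{extend}
Maps $X_i,Y_j$ satisfy \eqref{triple} if and only if there is a module with
connection in which $M_0=U$, $M_1=W$, $t_i|_{M_0}=X_i$ and
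$\nabla_j|_{M_1}=Y_j$.
\end{lemma}

\begin{proof}
In such a module $t_i\nabla_jt_{i'}+h_{ij}t_{i'}=\nabla_jt_it_{i'}$, which is
symmetric in $i,i'$. Conversely, assume \eqref{triple}. We extend by one step
in each direction.

\emph{Downwards.} Let $M_{-1}$ consist of the $(f_1,\dots,f_n)\in U^n$ with
$X_if_{i'}=X_{i'}f_i$ for all $i,i'$, and let $t_i\colon M_{-1}\to U$ be the
$i$th coordinate. For $u\in U$ put
$\nabla_ju=(Y_jX_iu-h_{ij}u)_{i=1}^n$, which lies in $M_{-1}$ by
\eqref{triple}. Then the $t_i$ commute on $M_{-1}$, and
$[\nabla_j,t_i]=h_{ij}$ on $M_0$. On $M_{-1}$ the map
$t_i\nabla_jt_{i'}+h_{ij}t_{i'}=Y_jX_it_{i'}$ is symmetric in $i,i'$. So the
pair $(M_{-1},M_0)$ again satisfies \eqref{triple}.

\emph{Upwards.} Let $M_2$ be the quotient of $K^n\otimes W$ by the span of
all $\epsilon_i\otimes X_{i'}u-\epsilon_{i'}\otimes X_iu$, and let $t_iw$ be
the class of $\epsilon_i\otimes w$. Put $\nabla_j(t_iw)=X_iY_jw+h_{ij}w$,
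which is well defined by \eqref{triple}. Then the $t_i$ commute on $M_0$, and
$[\nabla_j,t_i]=h_{ij}$ on $M_1$. On $M_1$ the map
\[
 t_i\nabla_jt_{i'}+h_{ij}t_{i'}=t_iX_{i'}Y_j+h_{i'j}t_i+h_{ij}t_{i'}
\]
is symmetric in $i,i'$. So $(M_1,M_2)$ again satisfies \eqref{triple}.

Iterating both constructions produces $M$.
\end{proof}

There are two basic modules over $K[t_1,\dots,t_\rho]$. The first is
$\cP=K[t_1,\dots,t_\rho]$, on which we put
$\nabla_c^0=\partial/\partial t_c$. The second is its graded dual
$\cD=K[z_1,\dots,z_\rho]$, with $\deg z_c=-1$, on which $t_c$ acts as
$\partial/\partial z_c$ and we put $\nabla^0_c=-z_c$. Set $\nabla^0_j=0$ for
$j>\rho$.

\begin{proposition}\label{structure}
Let $\rho\ge2$. Every module with connection has the form
\[
 M\cong(\cP\otimes N)\oplus(\cD\otimes N'),\qquad \nabla_j=\nabla_j^0+\phi_j,
\]
where $N,N'$ are graded $K[t_{\rho+1},\dots,t_n]$-modules and the $\phi_j$
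are module endomorphisms of $M$ of degree $-1$. Conversely, all such data with
finite-dimensional components define a module with connection.
\end{proposition}

\begin{proof}
The converse is clear, and so is the statement about $\nabla_j$ once $M$ has
been identified, because $\nabla_j-\nabla_j^0$ commutes with every $t_i$. To
identify $M$ we use the Euler operator, as in the usual proof of Kashiwara's
theorem \cite{Coutinho}. A trace argument makes up for the lack of
commutativity of the $\nabla_j$.

Let $\cE=\sum_{c\le\rho}t_c\nabla_c$, so that
$\sum_{c\le\rho}\nabla_ct_c=\cE+\rho$. We have $[\cE,t_i]=t_i$ for $i\le\rho$
and $[\cE,t_i]=0$ for $i>\rho$. Let $M_d^\lambda$ be the generalized
$\lambda$-eigenspace of $\cE$ on $M_d$, taken for the moment over an algebraic
closure of $K$, and let $M^\lambda=\bigoplus_dM_d^\lambda$. Then $t_i$ raises
$\lambda$ by $1$ if $i\le\rho$, and preserves it otherwise. Let
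$\nabla_c'\colon M_d^\lambda\to M_{d-1}^{\lambda-1}$ be the corresponding
component of $\nabla_c$. Then
\[
 \cE=\sum_{c\le\rho}t_c\nabla'_c\ \text{ on }M_d^\lambda,\qquad
 \cE+\rho=\sum_{c\le\rho}\nabla'_ct_c\ \text{ on }M_{d-1}^{\lambda-1}.
\]
These two maps have the same trace, so
\begin{equation}\label{trace}
 \lambda\dim M_d^\lambda=(\lambda+\rho-1)\dim M_{d-1}^{\lambda-1}.
\end{equation}

Suppose that $M_d^\lambda\ne0$ with $\lambda\notin\mathbb Z$. By
\eqref{trace}, $M_{d+k}^{\lambda+k}\neq0$ for all $k\in\mathbb Z$, and
$(\lambda+k+\rho-1)/(\lambda+k)$ is a positive rational number for all $k$.
As $\rho\ge2$, this forces $\lambda$ to be rational. But then the ratio is
negative when $-1<\lambda+k<0$, a contradiction. So all eigenvalues are
integers, and the decomposition is defined over $K$.

Taking $\lambda=0,-1,\dots,2-\rho$ in turn in \eqref{trace}, we find that
$M^\lambda=0$ for $-\rho<\lambda<0$. Hence $M$ is the direct sum of the two
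submodules
\[
 M^+=\bigoplus_{\lambda\ge0}M^\lambda,\qquad
 M^-=\bigoplus_{\lambda\le-\rho}M^\lambda.
\]

Put $N=M^0$. For $\lambda\ge1$ the operator $\cE$ is invertible on
$M^\lambda$, so $M^\lambda=\sum_{c\le\rho}t_cM^{\lambda-1}$. The
multiplication map $\cP\otimes N\to M^+$ is therefore surjective. By
\eqref{trace},
$\dim M^\lambda_{d+\lambda}=\binom{\lambda+\rho-1}{\lambda}\dim N_d$, so it is
an isomorphism.

Finally, the graded dual $M^\vee$ is a module with connection, with operators
$t_i^*$ and $-\nabla_j^*$. Its Euler operator is $-(\cE+\rho)^*$. Thus
$(M^-)^\vee=(M^\vee)^+$, which has the form $\cP\otimes N''$ by what we have
just proved. Dualizing gives $M^-\cong\cD\otimes N'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
Here $\rho=n$, so $N$ and $N'$ are just graded vector spaces. Thus $M$ is a
direct sum of shifted copies of $\cP$ and $\cD$. Consider a copy whose
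component of degree $0$ is nonzero. If it is a copy of $\cP$, this component
consists of the forms of some degree $d-1\ge0$. In the monomial bases the maps
$t_i$ and $\nabla^0_j$ then give $\mathsf H_d$ and its partner. If it is a
copy of $\cD$, the component consists of the forms of some degree $d\ge0$. In
the bases $z^\mu/\mu!$ we then get $\mathsf S_d$ and its partner. The
variables of these blocks are distinct members of a basis of
$M_1=W\subseteq R$, so they are linearly independent. The converse follows
from the same computation and Lemma~\ref{extend}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{small}]
The block $\mathsf S_0$ is a zero row, so it does not occur. The block
$\mathsf H_1$ has one row, $\mathsf H_2$ and $\mathsf S_1$ have $n$ rows, and
all other blocks have more than $n$. So the stack consists of $m$ copies of
$\mathsf H_1$, or of a single $\mathsf H_2$, or of a single $\mathsf S_1$.
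Since $W$ is spanned by the entries of $A$, no other summand of $M$ meets
$M_0$ or $M_1$. Neither $\cP$ nor its dual $\cD$ has a nonzero endomorphism of
degree $-1$, so $\phi_j$ vanishes on $M_1$. The commutators are therefore
those given by $\nabla^0$, namely (i), (ii) or (iii).
\end{proof}

\section{Linear pairs and square matrices}\label{sec5}

Let $(A,B)$ be a linear pair over $K$. We keep the maps $X_i$ and $Y_j$, but
now let $W$ be the space of all linear forms in $x$. A bar denotes the
replacement of each $\partial/\partial x_\nu$ by a commuting variable $p_\nu$.
We extend all subscripts linearly, so that $\omega_v=\sum_jv_j\omega_j$ for
$v\in K^n$, and so on. We also write $\psi(v)=\sum_iv_i\psi_i$ and
$\xi(u)=\psi(A^\T u)$. Let
\[
 U_v=Y_v(W)=\{\overline B(p)\,v: p\in K^N\}\subseteq U.
\]
Given a matrix $H$ over $K$, put
\begin{equation}\label{Delta}
 \Delta_v(u)=D_v\xi(u)+\theta_v\xi(u)
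 =\sum_{i,i'}\psi_i\psi_{i'}\,\bigl(X_iY_vX_{i'}+(Hv)_iX_{i'}\bigr)u.
\end{equation}
This is bilinear in $(v,u)$, and $(A,B,H)$ is a Capelli triple if and only if
$\Delta=0$.

\begin{lemma}\label{two}
Suppose that the rows of $B$ are linearly independent and that \eqref{main}
holds for $r=2$ and all $I,J$. Then $(A,B,H)$ is a Capelli triple.
\end{lemma}

\begin{proof}
By \eqref{def1}, $\Delta_j$ vanishes on $U_{j'}$ for all $j,j'$. The spaces
$U_{j'}$ span $U$, because the rows of $B$ are independent.
\end{proof}

Independence of the rows costs nothing. We can always change basis in $U$ so
that the nonzero rows of $B$ are independent, and then delete the remaining
rows from both matrices.

The next lemma deals with a single value of $r$ and a much more general
correction.

\begin{lemma}\label{single}
Let $r\ge2$, and suppose that $A^\T\overline B$ has rank at least $r$ over
$K(x,p)$. Let $H^{(1)},\dots,H^{(r)}$ be matrices over $K$ such that
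\begin{equation}\label{multi}
 \Lambda_{(v_1,\dots,v_r)}=(\omega_{v_1}+\theta^{(1)}_{v_1})\cdots
 (\omega_{v_r}+\theta^{(r)}_{v_r})
\end{equation}
for all vectors $v_1,\dots,v_r\in K^n$. Fix $\beta<r$ and put
$H=H^{(\beta)}-H^{(\beta+1)}$. Then $\Delta_v$ vanishes on $U_v$ for every
$v$. In particular, if the entries of some $Bv$ are linearly independent, then
$(A,B,H)$ is a Capelli triple.
\end{lemma}

\begin{proof}
Take $v_\beta=v_{\beta+1}=v$. The entries of $B$ commute, so the left-hand
side of \eqref{multi} vanishes, as does $\Lambda_{(v,v)}$. By
Lemma~\ref{defect}, the product of the factors in positions $\beta$ and
$\beta+1$ is
\[
 \sum_k\Delta_v(u_k)\,b_{kv}+\theta_v^{(\beta)}\theta_v^{(\beta+1)}.
\]
This operator has order at most $1$, and its first-order symbol is the
two-form $\Gamma=\Delta_v(\overline Bv)$. The terms of order $r-1$ in
\eqref{multi} show that $\Gamma$ is annihilated by every product of $r-2$ of
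the $\overline\omega_j$.

Choose a basis of the one-forms over $K(x,p)$ that contains $r$ of the
$\overline\omega_j$. Any monomial occurring in $\Gamma$ avoids at least $r-2$
of these, and multiplying $\Gamma$ by $r-2$ of the avoided ones would give a
nonzero result. Hence $\Gamma=0$, that is, $\Delta_v(U_v)=0$. Under the last
hypothesis, $U_v=U$ for a Zariski-dense set of $v$, so $\Delta=0$.
\end{proof}

From now on $K=\C$ and $m=n$. A square matrix of linear forms is said to be of
\emph{scalar type} if it is one linear form times a constant invertible
matrix.

\begin{lemma}\label{scalar}
Let $Z$ be a square matrix of linear forms with $\det Z\ne0$. Suppose that for
a Zariski-dense set of vectors $u$, the specializations of $Zu$ span a line.
Then $Z$ is of scalar type.
\end{lemma}

\begin{proof}
Let $Z_0$ be an invertible specialization. Each specialization of $Z_0^{-1}Z$
has a dense set of eigenvectors, and so is a multiple of $\one$.
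\end{proof}

We shall also use a theorem of Sato \cite{Sato}; see also
\cite[Chapter~I, \S3]{OSS}. A vector bundle on complex projective space
$\mathbb P^k$ is \emph{uniform} if its restrictions to all lines have the same
splitting type. Sato's theorem states that \emph{a uniform bundle of rank less
than $k$ on $\mathbb P^k$ is a direct sum of line bundles}.

\begin{proof}[Proof of Theorem~\ref{square}]
Let $v_1,\dots,v_n$ be the columns of $g$. Multiplying the matrix in
\eqref{top} on the left by $g$ multiplies its column-determinant by $\det g$.
So, by \eqref{grass} and the density of $GL_n(\C)$, condition \eqref{top} is
equivalent to \eqref{multi} with $r=n$ and $H^{(\beta)}=q_\beta\one$. The
existence of $Q$ is unaffected by $(A,B)\mapsto(PA,cP^{-\T}B)$.

\medskip\noindent\emph{Sufficiency.}
In types (i)--(iii), direct substitution shows that \eqref{C1} holds with
$H=\one$, so Proposition~\ref{exact} applies. In type (iv) we have
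$\eta^k(\xi(v)\eta-k\psi(v))=\xi(v)\eta^{k+1}$. The right-hand side of
\eqref{multi} therefore collapses to $\xi(v_1)\cdots\xi(v_n)\eta^n$, as
required. In type (v), the identity with $g=\one$ is \cite[Theorem~4.1]{JLZ},
which asserts it for any two matrices, each with commuting entries, that
satisfy (v). The case of general $g$ follows because \eqref{basis} preserves
(v). We turn to necessity.

\medskip\noindent\emph{Step 1: Normalization.}
Suppose first that $A^\T\overline B$ is a multiple of $\one$. Specializing $p$
shows that $A$ is of scalar type. We may thus assume $A=y\one$, and then
$B=\eta\one$. If $[\eta,y]=0$, then \eqref{top} reads
$(y\eta)^n=\prod_\beta(y\eta+q_\beta)$, which forces $Q=0$. So
$[\eta,y]\neq0$, and after rescaling we have type (iii).

Assume henceforth that $A^\T\overline B$ is not a multiple of $\one$. Then
$\psi(v)\overline\omega_v\ne0$ for some $v$. By Lemma~\ref{single},
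\[
 \sum_k(D_v\xi_k)\,\overline b_{kv}
 +(q_\beta-q_{\beta+1})\,\psi(v)\,\overline\omega_v=0
 \qquad(1\le\beta<n),
\]
so $q_\beta-q_{\beta+1}$ is independent of $\beta$. Applying \eqref{top} to
the constant polynomial $1$ gives $q_1\cdots q_n=0$. Since $Q\neq0$, the
common difference is nonzero, and we rescale $B$ to make it $1$. Thus, with
$H=\one$,
\begin{equation}\label{key}
 \Delta_v(U_v)=0\qquad\text{for all }v.
\end{equation}
If $\Delta=0$, Corollary~\ref{small} gives (i), (ii) or (iii). So assume
$\Delta\ne0$.

\medskip\noindent\emph{Step 2: Matrices of scalar type.}
Suppose that $A$ is of scalar type, say $A=y\one$, and let $C=([b_{lj},y])$.
Then $\Delta_v(u)=y\,\psi(Cv+v)\,\psi(u)$, so $C\ne-\one$. By \eqref{key},
$U_v=\C(Cv+v)$ for generic $v$. Lemma~\ref{scalar} gives $B=\eta B_0$ with
$B_0$ constant, whence $C=[\eta,y]B_0$. Now $B_0v\in\C(Cv+v)$ shows that $B_0v$
is proportional to $v$ for generic $v$. So $A^\T\overline B$ is a multiple of
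$\one$, contrary to assumption. Hence $A$ is not of scalar type.

Suppose that $B$ is of scalar type, say $B=\eta\one$, and define $C$ by
$[\eta,\xi(v)]=\psi(Cv)$. Then \eqref{key} reads $\xi(v)\,\psi(Cv-v)=0$. If
$C\ne\one$, Lemma~\ref{scalar} makes $A$ of scalar type. So $C=\one$, which is
type (iv). From now on neither matrix is of scalar type.

\medskip\noindent\emph{Step 3: The dimension of $U_v$ is constant for $v\ne0$.}
Fix $v\ne0$. For $e\in\C^n$, let $F_e$ be the restriction of $Y_vX_e$ to
$U_v$. By \eqref{Delta} and \eqref{key}, for all $e,f\in\C^n$ we have on $U_v$
\begin{equation}\label{F1}
 X_e(F_f-f\cdot v)=X_f(F_e-e\cdot v).
\end{equation}
Applying $Y_v$ gives
\begin{equation}\label{F2}
 [F_e,F_f]=(f\cdot v)F_e-(e\cdot v)F_f.
\end{equation}
The $F_e$ thus form a solvable Lie algebra, in which $F_f$ is a commutator
whenever $f\cdot v=0$. By Lie's theorem they are simultaneously triangular,
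with diagonal entries proportional to $e\cdot v$. So for $k\ge1$,
\[
 \tr_U(Y_vX_e)^k=\tr_{U_v}F_e^k=c_k(v)\,(e\cdot v)^k.
\]
The left-hand side is a polynomial in $(e,v)$, homogeneous of degree $k$ in
$v$. Comparing $e=\epsilon_1$ with $e=\epsilon_2$ shows that $\tr(Y_vX_1)^k$
is divisible by $(\epsilon_1\cdot v)^k$. Hence $c_k(v)$ is constant on a dense
set, and then for all $v\neq0$. Consequently, for $e\cdot v=1$, the number
$\kappa$ of nonzero eigenvalues of $F_e$, counted with multiplicity, does not
depend on $v$. In particular $\dim U_v\ge\kappa$.

Suppose this inequality is strict for some $v$. Then it is strict for all $v$
in a dense open set. For such $v$, and $e\cdot v=1$, the map $F_e$ is
singular. Let $\lambda\le0$ be its least integer eigenvalue, with eigenvector
$u$. If $f\cdot v=0$, then $F_eF_f=F_f(F_e-1)$ by \eqref{F2}, so $F_fu=0$.
Now \eqref{F1} gives $(\lambda-1)X_fu=0$, that is, $f\cdot A^\T u=0$. So every
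specialization of $A^\T u$ lies in $\C v$. If $A_0$ is a fixed invertible
specialization of $A$, then $u$ is a nonzero multiple of $A_0^{-\T}v$. These
vectors are dense, so $A$ is of scalar type by Lemma~\ref{scalar}, a
contradiction. Hence $\dim U_v=\kappa$ for all $v\ne0$.

\medskip\noindent\emph{Step 4: $B$ is antisymmetric.}
By Step~3, the spaces $U_v$ form a subbundle $\cU$ of rank $\kappa$ of the
trivial bundle $U\otimes\cO$ on $\mathbb P^{n-1}$. Since $\Delta\ne0$,
\eqref{key} gives $\kappa\le n-1$. Since $\det B\ne0$, the spaces $U_v$ do not
all lie in one proper subspace of $U$.

The maps $Y_v$ exhibit $\cU$ as a quotient of $W\otimes\cO(-1)$. On any line,
therefore, each summand of $\cU$ has degree $0$ or $-1$. The total degree is
the same for all lines, so $\cU$ is uniform.

If $\kappa\le n-2$, Sato's theorem gives
$\cU\cong\cO^{a}\oplus\cO(-1)^{b}$, and $b\ge1$ because $U_v$ is not constant.
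Dividing by the constant subbundle $\cO^a$ yields a bilinear map
$\C^n\times\C^b\to\C^{n-a}$ that is nonzero on every pair of nonzero vectors.
Its $n-a$ components have no common zero on the projective variety
$\mathbb P^{n-1}\times\mathbb P^{b-1}$, which has dimension $n+b-2$. Hence
$n-a\ge n+b-1$, so $a=0$ and $b=1$. But then $B$ is of scalar type by
Lemma~\ref{scalar}, which we have excluded.

Thus $\kappa=n-1$. The annihilator of $\cU$ is a nonconstant line subbundle
$\cO(-b)$ of $U^*\otimes\cO$, so $b\ge1$. Each scalar coefficient of
$\Delta_v(u)$ is a bilinear form in $(v,u)$, and by \eqref{key} it defines a
map $\cO(-1)\to\cO(-b)$. Since $\Delta\ne0$, we must have $b=1$, and all these
forms are multiples of a single nondegenerate one. Change basis in $U$ to make
that form $v\cdot u$. Then $v\cdot Bv=0$ for all $v$, so $B$ is antisymmetric,
and $n$ is even because $\det B\ne0$. Moreover,
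$\Delta_j(u_k)=\delta_{jk}\Sigma_0$ for a single two-form $\Sigma_0$.

\medskip\noindent\emph{Step 5: The commutators.}
Consider the one-forms
\[
 \varphi^k_{lj}=[b_{lj},\xi_k]-(\delta_{kl}\psi_j-\delta_{kj}\psi_l).
\]
They have constant coefficients and are antisymmetric in $l,j$. Type (v) is
the statement that they all vanish. By Step~4,
\[
 \sum_l\xi_l\,\varphi^k_{lj}=\delta_{jk}\Sigma,\qquad
 \text{where }\Sigma=\Sigma_0+\sum_l\xi_l\psi_l.
\]
The $\xi_q$ are a basis of the one-forms over $\C(x)$. Write
$\varphi_{lj}^k=\sum_q\varphi^k_{ljq}\xi_q$ and
$\Sigma=\sum_{l<q}s_{lq}\xi_l\xi_q$, with $s$ antisymmetric. Then
$\varphi^k_{ljq}-\varphi^k_{qjl}=\delta_{jk}s_{lq}$. As in Koszul's formula for
the Levi-Civita connection, we add this equation for the index triples
$(l,j,q)$, $(l,q,j)$ and $(q,l,j)$. The result is
$2\varphi^k_{ljq}=\delta_{jk}s_{lq}+\delta_{qk}s_{lj}+\delta_{lk}s_{qj}$, or
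\[
 2\varphi^k_{lj}=s_{lj}\,\xi_k+\delta_{jk}\zeta_l-\delta_{lk}\zeta_j,\qquad
 \text{where }\zeta_l=\sum_qs_{lq}\xi_q.
\]
Setting $k=j$ and summing over $j$ gives $2\sum_j\varphi^j_{lj}=n\zeta_l$. So
$\zeta_l$ has constant coefficients, and hence so does every $s_{lj}\xi_k$. If
some $s_{lj}$ were nonzero, $s_{lj}A$ would be a constant matrix and $A$ would
be of scalar type. Therefore $s=0$ and $\varphi=0$, which is type (v).
\end{proof}

\section{Further generalizations?}\label{sec6}

We close with three problems that are not settled here.

1. When $H$ has rank $0$ or $1$, Lemma~\ref{extend} still describes all Capelli
triples with scalar commutators, but we give no explicit list. For $H=0$ no
restriction on $A$ beyond column-pseudo-commutativity is possible, since any
$B$ with central entries will do.

2. For rectangular linear pairs, Lemma~\ref{single} reduces an identity for a
single $r$ to the classification of Section~\ref{sec4}, provided that
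$A^\T\overline B$ has rank at least $r$ and some $Bv$ has independent entries.
Types (iv) and (v) show that the second condition is needed. We have
classified the remaining identities only for nonsingular square matrices. In
particular, the identity for odd antisymmetric matrices
\cite[Theorem~4.2]{JLZ}, in which both sides vanish, lies outside
Theorem~\ref{square}.

3. Propositions~\ref{exact} and~\ref{general} hold over any ring, whereas the
classification uses scalar commutators and characteristic $0$. We do not know
what the Capelli triples are in positive characteristic, where \eqref{trace}
is only a congruence.

\begin{thebibliography}{99}

\bibitem{Capelli} A. Capelli, Ueber die Zur\"uckf\"uhrung der Cayley'schen
Operation $\Omega$ auf gew\"ohnliche Polar-Operationen, \emph{Math. Ann.}
{\bf 29}, 331--338 (1887).

\bibitem{CSS} S. Caracciolo, A.D. Sokal and A. Sportiello, Noncommutative
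determinants, Cauchy--Binet formulae, and Capelli-type identities.
I.~Generalizations of the Capelli and Turnbull identities,
\emph{Electron. J. Combin.} {\bf 16}, \#R103 (2009), arXiv:0809.3516.

\bibitem{CS} S. Caracciolo and A. Sportiello, Noncommutative determinants,
Cauchy--Binet formulae, and Capelli-type identities. II.~Grassmann and quantum
oscillator algebra representation, \emph{Ann. Inst. Henri Poincar\'e D}
{\bf 1}, 1--46 (2014), arXiv:1309.7916.

\bibitem{Chervov} A. Chervov, Decomplexification of the Capelli identities and
holomorphic factorization, arXiv:1203.5759.

\bibitem{CFR} A. Chervov, G. Falqui and V. Rubtsov, Algebraic properties of
Manin matrices~1, \emph{Adv. Appl. Math.} {\bf 43}, 239--315 (2009),
arXiv:0901.0235.

\bibitem{Coutinho} S.C. Coutinho, \emph{A Primer of Algebraic $D$-Modules}
(Cambridge University Press, Cambridge, 1995).

\bibitem{HU} R. Howe and T. Umeda, The Capelli identity, the double commutant
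theorem, and multiplicity-free actions, \emph{Math. Ann.} {\bf 290}, 565--619
(1991).

\bibitem{JLZ} N. Jing, Y. Liu and J. Zhang, General Capelli-type identities,
arXiv:2307.14573.

\bibitem{KS} B. Kostant and S. Sahi, The Capelli identity, tube domains, and
the generalized Laplace transform, \emph{Adv. Math.} {\bf 87}, 71--92 (1991).

\bibitem{OSS} C. Okonek, M. Schneider and H. Spindler, \emph{Vector Bundles on
Complex Projective Spaces} (Birkh\"auser, Boston, 1980).

\bibitem{Sato} E. Sato, Uniform vector bundles on a projective space,
\emph{J. Math. Soc. Japan} {\bf 28}, 123--132 (1976).

\bibitem{Turnbull} H.W. Turnbull, Symmetric determinants and the Cayley and
Capelli operators, \emph{Proc. Edinburgh Math. Soc.} (2) {\bf 8}, 76--86
(1948).

\bibitem{Umeda} T. Umeda, On the proof of the Capelli identities,
\emph{Funkcial. Ekvac.} {\bf 51}, 1--15 (2008).

\bibitem{Wachi} A. Wachi, Capelli identities with zero entries,
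\emph{RIMS K\^oky\^uroku} {\bf 2031}.

\end{thebibliography}
\end{document}
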